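\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}

\title[Manifolds without odd cohomology: an elementary proof]
{An elementary proof of the Jordan and fixed point theorem for
manifolds without odd cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact smooth manifold with components $X_1,\dots,X_r$, whose
integral cohomology has no torsion and vanishes in odd degrees.
Mundet i Riera proved that every finite group of diffeomorphisms of $X$ has an
abelian subgroup $A$ of bounded index, with $\sum_i[\dim X_i/2]$ generators,
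such that $\chi(X_i^A)=\chi(X_i)$ for all $i$. The earlier proofs depend on the
classification of finite simple groups. We give a short proof that needs only
Smith theory and textbook facts on Sylow subgroups and the transfer. The same
argument removes the classification from the reduction theorem of
Mundet i Riera and Turull.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Manifolds in this paper are smooth and compact. They may be disconnected and
may have boundary. Group actions on them are smooth. As in \cite{M1}, a
manifold $X$ is said to have \emph{no odd cohomology} when $H^*(X;\ZZ)$ has no
torsion and vanishes in odd degrees. Our purpose is to give a simple proof of
the main theorem of \cite{M1}.

\begin{theorem}[Mundet i Riera]
\label{thm:main}
Suppose that $X$ has no odd cohomology, and let $X_1,\dots,X_r$ be its
connected components. There is a number $C$, depending only on $\dim X$ and
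$\chi(X)$, for which the following holds. Whenever a finite group $G$ acts
effectively on $X$, there is an abelian subgroup $A\subseteq G$ with
$[G:A]\leq C$ that is generated by $\sum_i[\dim X_i/2]$ elements, preserves
each $X_i$, and satisfies $\chi(X_i^A)=\chi(X_i)$ for all $i$. In particular no
$X_i^A$ is empty.
\end{theorem}

The proof rests on a statement about abstract groups. Given a positive integer
$b$, call a finite group $G$ \emph{$b$-tame} if, for every prime $p$ and every
abelian $p$-subgroup $P\subseteq G$,
$$P\text{ is generated by $b$ elements}\qquad\text{and}\qquad
[N_G(P):C_G(P)]\leq b.$$

\begin{theorem}
\label{thm:tame}
A $b$-tame group has an abelian subgroup whose index is bounded in terms of $b$.
\end{theorem}

We prove Theorem \ref{thm:tame} in full. The proof does not use the
classification of finite simple groups (CFSG), the odd order theorem, character
theory, or Jordan's theorem on linear groups.

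\subsection{A consequence of Theorem \ref{thm:tame}}
The following corollary contains the main theorem of \cite{MT}, which was
proved there by means of the CFSG. It is not needed for Theorem \ref{thm:main}.

\begin{corollary}[Mundet i Riera--Turull]
\label{cor:MT}
Let $G$ be a finite group. Suppose that for all primes $p,q$, possibly equal,
every abelian $p$-subgroup $P\subseteq G$ and every $q$-subgroup
$S\subseteq N_G(P)$, the group $PS$ has an abelian subgroup of index at most $M$
generated by $d$ elements. Then $G$ has an abelian subgroup generated by $d$
elements whose index is bounded in terms of $M$ and $d$.
\end{corollary}
\begin{proof}
Put $e=M!$ and $s=d+M$. The case $S=\{1\}$ shows that $P$ is generated by $s$
elements, and its subgroup of $e$-th powers by $d$ elements. For arbitrary $S$,
an abelian subgroup of $PS$ of index at most $M$ contains these powers, so it
centralizes them. By Lemma \ref{lemma:aut} below, $S$ induces at most
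$c=Me^{s^2}$ automorphisms of $P$. Thus the Sylow subgroups of $N_G(P)/C_G(P)$
have order at most $c$, and $G$ is $\max\{s,c!\}$-tame. Now take the $e$-th
powers in the abelian subgroup given by Theorem \ref{thm:tame}.
\end{proof}

\subsection{Some ingredients of the proof}
The geometric part uses one object: the set of weights of an abelian $p$-group
in the tangent spaces at its fixed points. Smith theory bounds the size of this
set. The normalizer of the group permutes the weights, and this gives tameness.
An element lying in the kernel of no weight of large order has the same fixed
points as a subgroup of bounded index, and this gives the assertion on Euler
characteristics.

Theorem \ref{thm:tame} is proved by descending through centralizers. Counting
the elements of a tame group shows that it is almost abelian as soon as
certain proper centralizers are (Lemma \ref{lemma:step}). The constants get
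worse at each step, so the length of the descent has to be bounded
independently of the number of primes dividing $|G|$. This is
Lemma \ref{lemma:chain}, the main new point. For each large prime $p$, at least
a fraction $1/(2b)$ of the elements of $G$ have a $p$-part with the same
centralizer as a Sylow $p$-subgroup. Hence a single element has this property
for a fixed fraction of the large primes used in the descent, and the
corresponding Sylow subgroups commute. Their product $A$ is abelian, and each
step made with one of these primes strictly shrinks a subgroup of the small
group $N_G(A)/C_G(A)$.

\subsection{Relation to other work}
In \cite{M1} a theory of $K$-stable actions and a long induction on fixed point
sets handle groups whose order has boundedly many prime divisors, and \cite{MT}
is invoked for general groups. A shorter route combines \cite{MT}, the Jordan
property proved in \cite{M2}, and the treatment of abelian groups by stable
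actions in \cite{M3}. Versions for continuous actions are obtained in \cite{M4}
from \cite{CMPS,CPS}. All these routes pass through the CFSG, and the
possibility of avoiding it is raised in the introduction of \cite{M1}. Besides
the CFSG, the present proof dispenses with stable actions, chains of
submanifolds, bounds on the number of stabilizers, and the Mann--Su theorem.

Several ideas are borrowed. The count in Lemma \ref{lemma:step} adapts Jordan's
original argument for linear groups, as explained by Breuillard \cite{Bu}, and
Lemma \ref{lemma:arithmetic} is a form of the arithmetic lemma of that
argument. An analogous count with Euler characteristics is made in \cite{M1}.
The idea of finding an element $\gamma$ with $X^\gamma=X^A$ by avoiding kernels
of weights, and then applying the Lefschetz formula, comes from \cite{M1,M3};
Lemma \ref{lemma:gamma} is a quicker way to carry it out. Permutations of
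weights are used for a similar purpose in \cite[\S 4]{M2}. The conjugation
argument in Lemma \ref{lemma:chain} is Burnside's fusion argument.

Theorem \ref{thm:tame} is an approximate version of Zassenhaus' theorem
\cite{Z} that a finite group is abelian if each abelian subgroup is centralized
by its normalizer. If the CFSG is allowed, its statement follows easily from
\cite{MT}; see also \cite[\S 3]{CPS}. What we believe to be new is the
elementary proof.

\subsection{Conventions}
For a finite group $H$ we write $Z(H)$ for the center, $H'$ for the commutator
subgroup, $H^{[m]}$ for the subgroup generated by the $m$-th powers, and $j(H)$
for the least index of an abelian subgroup. Note that $j(K)\leq j(H)$ for every
subgroup $K\subseteq H$. A subgroup of index at most $M$ contains all $M!$-th
powers, so
\begin{equation}
\label{eq:powers}
j(H)\leq M\quad\Longrightarrow\quad H^{[M!]}\text{ is abelian.}
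\end{equation}
Each $g\in H$ is the product of its $p$-parts $g_p$, which are powers of $g$.
``Generated by $k$ elements'' means by at most $k$ elements.

\subsection{Contents of the paper}
Section \ref{s:preliminaries} states the classical results that we use.
Section \ref{s:p-groups} contains the two geometric lemmas.
Theorem \ref{thm:tame} is proved in Section \ref{s:tame}, which involves no
topology, and Theorem \ref{thm:main} in Section \ref{s:main}.

\section{Preliminaries}
\label{s:preliminaries}

\subsection{Smooth actions}
Let a finite group $\Gamma$ act on a manifold $Y$.
\begin{itemize}
\item[(T1)] $Y^\Gamma$ is a compact submanifold, with tangent space
$(T_yY)^\Gamma$ at $y$. The isomorphism class of the representation $T_yY$ is
constant on each component of $Y^\Gamma$. If $Y$ is connected, an element that
fixes $y$ and acts trivially on $T_yY$ acts trivially on $Y$.
\item[(T2)] If $\Gamma$ is a $p$-group, then
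$\dim H^*(Y^\Gamma;\FF_p)\leq\dim H^*(Y;\FF_p)$.
\item[(T3)] If $\Gamma$ is a $p$-group and $\chi(Y)>0$, then some orbit has at
most $\chi(Y)$ points.
\item[(T4)] If $g\in\Gamma$ acts trivially on $H^*(Y;\QQ)$, then
$\chi(Y^g)=\chi(Y)$.
\end{itemize}
Statement (T1) follows from local linearization \cite[\S VI.2]{Br}, after
doubling $Y$ along an invariant collar if there is boundary. Statement (T2) is
the Smith--Floyd inequality for $\ZZ/p$ \cite[\S III.4]{Br}, applied
successively along a composition series of $\Gamma$. For the other two, take an
equivariant triangulation \cite{I} and subdivide it barycentrically, so that an
element preserving a simplex fixes it pointwise. If $\Gamma$ is a $p$-group, the
size of the smallest orbit of simplices divides the size of every such orbit,
and hence divides $\chi(Y)$. This gives (T3). The trace of $g$ on the
$i$-chains is the number of $i$-simplices of $Y^g$, so (T4) is the Hopf trace
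formula.

We also use Minkowski's theorem \cite{Mi}: the finite subgroups of
$\GL(k,\ZZ)$ have order bounded in terms of $k$.

\subsection{Finite groups}
Let $H$ be a finite group. Besides Sylow's theorems we use the following
facts; see \cite[\S\S 5.2, 9.1, 10.1]{R}.
\begin{itemize}
\item[(G1)] A maximal abelian normal subgroup of a finite $p$-group is its own
centralizer.
\item[(G2)] (Transfer.) Let $A\subseteq H$ be an abelian subgroup and let
$y\in A\cap H'$. If no power of $y$ is conjugate in $H$ to a different element
of $A$, then $y^{[H:A]}=1$.
\item[(G3)] (Burnside.) If a Sylow $p$-subgroup $P$ satisfies $N_H(P)=C_H(P)$,
then $H=KP$ for a normal subgroup $K$ of order prime to $p$.
\item[(G4)] (Wielandt.) Let $\sigma$ be a set of primes. Suppose that $H$ has an
abelian Hall $\sigma$-subgroup $A$, that is, an abelian $\sigma$-subgroup whose
index is divisible by no prime in $\sigma$. Then every $\sigma$-subgroup of $H$
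lies in a conjugate of $A$.
\end{itemize}
To obtain (G2) from the usual formulation, recall that the transfer
homomorphism $H\to A$ is trivial on $H'$, and sends $y$ to a product of elements
of $A$ that are conjugate to powers $y^{n_i}$, where $\sum n_i=[H:A]$.

\begin{lemma}
\label{lemma:aut}
A finite abelian group $P$ generated by $s$ elements has at most $e^{s^2}$
automorphisms that restrict to the identity on $P^{[e]}$.
\end{lemma}
\begin{proof}
Such an automorphism $\phi$ is determined by the values of $\phi(a)a^{-1}$ on
the generators. These values lie in $\{x\in P\mid x^e=1\}$, which has at most
$e^s$ elements.
\end{proof}

\section{Fixed points and weights of abelian $p$-groups}
\label{s:p-groups}

Let $X$ be as in Theorem \ref{thm:main}, and put
$$\chi=\chi(X),\qquad n=\sum_i\dim X_i,\qquad d=\sum_i[\dim X_i/2],$$
$$e=\chi!,\qquad f=e\cdot(n\chi)!.$$
As $X$ has no odd cohomology, $\dim H^*(X;\FF_p)=\chi$ for every prime $p$, and
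$\chi(X_i)\geq1$ for every $i$. In particular $r\leq\chi$ and
$n\leq\chi\dim X$.

In this section $G$ is a finite group that acts effectively on $X$ and
trivially on $H^*(X;\ZZ)$, and therefore preserves each $X_i$. Let
$P\subseteq G$ be an abelian $p$-subgroup and let $Q=P^{[e]}$. By a
\emph{weight} we mean a homomorphism $Q\to\CC^*$ that occurs in
$T_xX\otimes\CC$ for some $x\in X^Q$. By (T2), $X^Q$ has at most $\chi$
components, so by (T1) there are at most $n\chi$ weights.

\begin{lemma}
\label{lemma:tame}
The group $P^{[2e]}$ is generated by $d$ elements, and $G$ is $b$-tame for some
$b$ depending only on $n$ and $\chi$.
\end{lemma}
\begin{proof}
By (T3) each $X_i$ contains a point $x_i$ whose $P$-orbit has at most $\chi$
points. The subgroup $P_0\subseteq P$ fixing all the $x_i$ contains $Q$ and has
index at most $\chi^\chi$. By (T1) it acts faithfully on
$V=\bigoplus_iT_{x_i}X$. As $P_0$ is abelian, $T_{x_i}X$ is a sum of lines on
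which $P_0$ acts by $\pm1$ and of at most $[\dim X_i/2]$ planes on which it acts
by rotations. Thus $P_0$ embeds in $(S^1)^n$ and $P_0^{[2]}$ embeds in
$(S^1)^d$. A finite subgroup of $(S^1)^k$ is generated by $k$ elements. Hence
$P^{[2e]}\subseteq P_0^{[2]}$ is generated by $d$ elements, and $P$ by
$s=n+\chi^\chi$ elements.

The group $N_G(P)$ normalizes $Q$, so it permutes the weights. The kernel of
this permutation action has index at most $(n\chi)!$. The weights separate the
elements of $Q$, because $Q$ acts faithfully on $V$, so this kernel centralizes
$Q$. Lemma \ref{lemma:aut} now gives $[N_G(P):C_G(P)]\leq(n\chi)!\,e^{s^2}$.
\end{proof}

\begin{lemma}
\label{lemma:gamma}
There is an element $\gamma\in P$ such that $P^{[f]}$ fixes $X^\gamma$ pointwise.
\end{lemma}
\begin{proof}
The kernels of the weights of order greater than $n\chi$ are at most $n\chi$
subgroups of $Q$, each of index greater than $n\chi$. They cannot cover $Q$.
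Choose $\gamma\in Q$ outside all of them.

By (T4) and (T2) we have $\chi(X^\gamma)=\chi\geq\dim H^*(X^\gamma;\FF_p)$. So
$H^*(X^\gamma;\FF_p)$ vanishes in odd degrees, and each nonempty union of
components of $X^\gamma$ has Euler characteristic between $1$ and $\chi$. Let
$F$ be a component of $X^\gamma$. By (T3), the manifold $P\cdot F$ contains a
$P$-orbit with at most $\chi$ points. This orbit meets $F$, so $Q$ fixes some
$x\in F$, and consequently $Q$ preserves $F$.

The weights occurring in $T_xF\otimes\CC$ are trivial on $\gamma$, so they have
order at most $n\chi$. They are therefore trivial on $Q^{[(n\chi)!]}=P^{[f]}$.
By (T1), $P^{[f]}$ acts trivially on $F$.
\end{proof}

\section{Proof of Theorem \ref{thm:tame}}
\label{s:tame}

Throughout this section $G$ is a $b$-tame group. A quantity is called
\emph{bounded} if it has an upper bound depending only on $b$, and
\emph{$M$-bounded} if it has one depending only on $b$ and $M$.

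\subsection{Auxiliary lemmas}

\begin{lemma}
\label{lemma:basic}
Let $L$ be a subgroup of $G$.
\begin{enumerate}
\item If $L$ is a $p$-group, it has an abelian subgroup of index at most $b$
that contains $Z(L)$; in particular $L$ is abelian when $p>b$. If $L$ is
nilpotent, then $j(L)\leq b^b$.
\item A quotient of $L$ of exponent dividing $m$ has $m$-bounded order.
\item There is an integer $w\geq1$, depending only on $b$, such that
$[N_G(A):C_G(A)]$ divides $w$ for every abelian subgroup $A\subseteq G$.
\item If $j(L')\leq M$, then $j(L)$ is $M$-bounded.
\item The order of $L'\cap Z(L)$ is bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first assertion follows from (G1) and tameness. A nilpotent group is
the direct product of its Sylow subgroups, which gives the second.

(2) Each Sylow subgroup of the quotient is the image of a Sylow subgroup of
$L$, so by (1) and tameness it has order at most $bm^b$. At most $m$ primes
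occur.

(3) If $g\in N_G(A)$, then $g^{b!}$ centralizes each Sylow subgroup of $A$, and
hence centralizes $A$. By (2) the order of $N_G(A)/C_G(A)$ is bounded. Let $w$
be the factorial of the bound.

(4) The subgroup $A=(L')^{[M!]}$ is normal in $L$. It is abelian by
\eqref{eq:powers}, and it has $M$-bounded index in $L'$ by (2). The elements of
$L$ acting trivially by conjugation on both $A$ and $L'/A$ form a subgroup $K$
of index at most $w\cdot[L':A]!$. Since $[K,K]\subseteq L'$,
$[L',K]\subseteq A$ and $[A,K]=\{1\}$, the group $K$ is nilpotent. Apply (1).

(5) Let $z\in L'\cap Z(L)$ be a $p$-element. Take a Sylow $p$-subgroup $P$ of
$L$ and an abelian subgroup $A\subseteq P$ as in (1). Then $z\in A$, and
$z^{[L:A]}=1$ by (G2). So the order of $z$ divides $[P:A]\leq b$. Hence the
exponent of $L'\cap Z(L)$ divides $b!$, and (2) applies.
\end{proof}

By Lemma \ref{lemma:basic}(2) we can fix a number $p_0\geq2b$, depending only on
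$b$, such that $[L:L^{[b!]}]\leq p_0$ for all subgroups $L\subseteq G$. Call a
prime $p$ \emph{large} if $p>p_0$. For such $p$ the Sylow $p$-subgroups of $G$
are abelian. We say that $g\in G$ is \emph{$p$-generic} if $g_p$ lies in a Sylow
$p$-subgroup $P$ of $G$ such that $C_G(g_p)=C_G(P)$. In this case $P$ is the
only Sylow $p$-subgroup of $C_G(g_p)$, so it is determined by $g$.

\begin{lemma}
\label{lemma:generic}
If $p$ is large, then at least $|G|/(2b)$ elements of $G$ are $p$-generic.
\end{lemma}
\begin{proof}
Let $P$ be a Sylow $p$-subgroup. We first show that if $P$ normalizes a
$q$-subgroup $Q$, with $q\neq p$, then $P$ centralizes $Q$. The subgroup
$A=Q^{[b!]}$ is abelian by Lemma \ref{lemma:basic}(1) and \eqref{eq:powers}. As
$p>b$, tameness implies that $P$ centralizes $A$. As $p>[Q:A]$, conjugation by
$P$ preserves each coset of $A$ in $Q$. Each coset has size prime to $p$, so it
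contains an element fixed by $P$. Therefore $P$ centralizes $Q$.

The group $W=N_G(P)/C_G(P)$ has order at most $b$, and each of its nontrivial
elements fixes at most $|P|/p$ elements of $P$. Since $p>2b$, at least half of
the elements of $P$ have trivial stabilizer in $W$. Let $x$ be one of them, and
let $L=C_G(x)$. Then $N_L(P)=C_L(P)$, so $L=KP$ as in (G3). For $q\neq p$ the
Sylow $q$-subgroups of $L$ are those of $K$, so their number is prime to $p$.
Hence $P$ normalizes one of them, and therefore centralizes it. Thus $C_L(P)$
contains a Sylow subgroup of $L$ for every prime, which means that
$C_G(x)=C_G(P)$.

For $g\in C_G(P)$ and $x\in P$ we have $g_p\in P$ and $(xg)_p=xg_p$. So the
$p$-parts of the elements of $C_G(P)$ are equidistributed in $P$, and at least
half of these elements are $p$-generic with Sylow subgroup $P$. Summing over
all Sylow $p$-subgroups gives at least $[G:N_G(P)]\,|C_G(P)|/2\geq|G|/(2b)$
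elements.
\end{proof}

\subsection{Chains of centralizers}
Let $L$ be a subgroup of $G$. We call $x$ \emph{$L$-admissible} if
$x\in L'\setminus Z(L)$ and, for some prime $p$, $x$ is a $p$-element with
$x^p\in Z(L)$. Every element of $L'\setminus Z(L)$ has an $L$-admissible power.

\begin{lemma}
\label{lemma:chain}
Let $L_0=G$ and, for $1\leq i\leq k$, let $L_i=C_{L_{i-1}}(x_i)$, where $x_i$ is
$L_{i-1}$-admissible. Then $k$ is bounded.
\end{lemma}
\begin{proof}
The elements $x_1,\dots,x_{i-1}$ centralize $L_{i-1}$, whereas $x_i$ is a
noncentral element of $L_{i-1}$. So the $x_i$ are distinct and commute with one
another. Let $p_i$ be the prime dividing the order of $x_i$. By
Lemma \ref{lemma:basic}(5), the $x_i$ with $p_i\leq p_0$ generate an abelian
group of bounded exponent. By Lemma \ref{lemma:basic}(2) their number is
bounded. It remains to bound the size of $I=\{i\mid p_i>p_0\}$.

By Lemma \ref{lemma:generic} and averaging, some $g\in G$ is $p_i$-generic for
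$t\geq|I|/(2b)$ indices $i\in I$. Let $y_1,\dots,y_t$ be the corresponding
elements $x_i$, in their original order, and let $\sigma$ be the set of the
corresponding primes. For $p\in\sigma$ let $P_p$ be the Sylow $p$-subgroup
determined by $g$. For $p,q\in\sigma$ we have $g_q\in C_G(g_p)=C_G(P_p)$, and
hence $P_p\subseteq C_G(g_q)=C_G(P_q)$. So $\prod_{p\in\sigma}P_p$ is an abelian
Hall $\sigma$-subgroup of $G$. By (G4), one of its conjugates $A$ contains
$y_1,\dots,y_t$.

Put $K_s=C_G(y_1,\dots,y_s)$ for $0\leq s\leq t$, with $K_0=G$. These groups
contain $C_G(A)$. We claim that the groups $K_s\cap N_G(A)$ decrease strictly.
This gives $2^t\leq w$ by Lemma \ref{lemma:basic}(3), and finishes the proof.

Fix $s\geq1$ and write $K=K_{s-1}$. If $y_s=x_i$, then $L_{i-1}\subseteq K$, so
$y_s\in A\cap K'$. Also $y_s^{[K:A]}\neq1$, because $y_s\neq1$ has order prime
to $[K:A]$. By (G2) there are a power $u$ of $y_s$ and an element $h\in K$ such
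that $v=huh^{-1}$ lies in $A$ and differs from $u$. Both $A$ and $hAh^{-1}$ are
abelian Hall $\sigma$-subgroups of $C_K(v)$. By (G4) there is $c\in C_K(v)$ such
that $ch$ normalizes $A$. The element $ch\in K_{s-1}\cap N_G(A)$ conjugates $u$
to $v$, so it does not lie in $K_s$. This proves the claim.
\end{proof}

\subsection{An arithmetic lemma}

\begin{lemma}
\label{lemma:arithmetic}
Let $D,h,n_1,\dots,n_l$ be positive integers, with $l\geq0$ and $n_i<h$ for all
$i$. If
$$\frac1{n_1}+\dots+\frac1{n_l}-\frac1h\in\frac1D\,\ZZ,$$
then $h$ has an upper bound depending only on $l$ and $D$.
\end{lemma}
\begin{proof}
If $l=0$, then $h\leq D$. If $l>0$, the displayed number is positive, hence at
least $1/D$, so some $n_i$ is at most $lD$. Delete the term $1/n_i$, replace $D$
by $Dn_i\leq lD^2$, and use induction on $l$.
\end{proof}

\subsection{Induction step}

\begin{lemma}
\label{lemma:step}
For every positive integer $M$ there is a positive integer $M^*$, depending
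only on $M$ and $b$, with the following property. If a subgroup $L\subseteq G$
satisfies $j(C_L(x))\leq M$ for all $L$-admissible $x$, then $j(L)\leq M^*$.
\end{lemma}
\begin{proof}
Put $H=L'$, $Z=H\cap Z(L)$ and $m=M!$. By Lemma \ref{lemma:basic}, $|Z|$ is
bounded and it suffices to show that $j(H)$ is $M$-bounded. Each
$g\in H\setminus Z$ has an $L$-admissible power, so $j(C_H(g))\leq M$. By
\eqref{eq:powers},
\begin{equation}
\label{eq:commute}
g\in H\setminus Z,\quad u,v\in C_H(g)\quad\Longrightarrow\quad[u^m,v^m]=1.
\end{equation}
Consider the following conjugation invariant subset of $H\setminus Z$:
$$Y=\{x^{m^2}\mid x\in H,\ x^{m^4}\notin Z\}.$$

We claim that \emph{if $y_1,y_2\in Y$ both commute with some
$g\in H\setminus Z$, then they commute with each other}. Write $y_i=x_i^{m^2}$,
and note that $y_1^m$ and $y_2^{m^2}$ lie outside $Z$. Three applications of
\eqref{eq:commute} give in turn
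\begin{align*}
y_1,\,y_2\in C_H(g)&\quad\Longrightarrow\quad[y_1^m,y_2^m]=1,\\
x_1,\,y_2^m\in C_H(y_1^m)&\quad\Longrightarrow\quad[x_1^m,y_2^{m^2}]=1,\\
x_1^m,\,x_2\in C_H(y_2^{m^2})&\quad\Longrightarrow\quad[y_1,x_2^m]=1.
\end{align*}
As $y_2$ is a power of $x_2^m$, the claim follows.

In particular, commuting is an equivalence relation on $Y$, and $H$ permutes
the equivalence classes by conjugation. For a class $E$, let $N_E$ be its
stabilizer in $H$, and let
$$C_E=\bigcap_{y\in E}C_H(y),\qquad U_E=\bigcup_{y\in E}C_H(y).$$
The set $U_E$ is a union of cosets of $C_E$. The group $C_E$ contains $Z$ and
$E$, so $|C_E|\geq2|Z|$. The index $[N_E:C_E]$ divides $w$, by
Lemma \ref{lemma:basic}(3) applied to the abelian group $\la E\ra$. Consequently
\begin{equation}
\label{eq:U}
\frac{|U_E|}{|N_E|}\in\frac1w\,\ZZ,\qquad\qquad
\frac{|U_E|-|Z|}{|N_E|}\geq\frac1{2w}.
\end{equation}

By the claim, the sets $U_E\setminus Z$ are pairwise disjoint. Let $R$ be the
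complement of their union in $H\setminus Z$. If $g\in R$, then $C_H(g)$ contains
no element of $Y$, so $x^{m^4}\in Z$ for all $x\in C_H(g)$. By
Lemma \ref{lemma:basic}(2), $|C_H(g)|$ is $M$-bounded. Now $R$ is a union of
conjugacy classes of $H$, and the class of $g$ has $|H|/|C_H(g)|$ elements. So
the rational number $|R|/|H|$ has $M$-bounded denominator.

Let $E_1,\dots,E_l$ represent the $H$-orbits of equivalence classes. Counting
the elements of $H$ and dividing by $|H|$, we get
$$1=\frac{|Z|}{|H|}+\frac{|R|}{|H|}
+\sum_{i=1}^l\frac{|U_{E_i}|-|Z|}{|N_{E_i}|}.$$
In view of \eqref{eq:U}, this shows that $l\leq2w$ and that
$$\sum_{i=1}^l\frac1{[N_{E_i}:Z]}-\frac1{[H:Z]}$$
has $M$-bounded denominator. If every $N_{E_i}$ is a proper subgroup of $H$,
then $j(H)\leq[H:Z]$ is $M$-bounded by Lemma \ref{lemma:arithmetic}. If
$N_{E_i}=H$ for some $i$, then any $y\in E_i$ satisfies $[H:C_H(y)]\leq w$, and
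so $j(H)\leq wM$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:tame}}
Let $k$, depending only on $b$, exceed the bound in Lemma \ref{lemma:chain}.
Define $M_0=1$ and $M_{i+1}=M_i^*$. Suppose that $j(G)>M_k$. Starting from
$L_0=G$, Lemma \ref{lemma:step} provides for $i=1,\dots,k$ an
$L_{i-1}$-admissible element $x_i$ such that $L_i=C_{L_{i-1}}(x_i)$ satisfies
$j(L_i)>M_{k-i}$. This contradicts the choice of $k$. Hence $j(G)\leq M_k$.
\qed

\section{Proof of Theorem \ref{thm:main}}
\label{s:main}

We use the numbers $d,e,f,b$ of Section \ref{s:p-groups}, all of which are
bounded in terms of $\dim X$ and $\chi(X)$. Since $H^*(X;\ZZ)$ is free of rank
$\chi(X)$, Minkowski's theorem allows us to replace $G$ by the kernel of its
action on cohomology. Then $G$ is $b$-tame by Lemma \ref{lemma:tame}. By
Theorem \ref{thm:tame} it has an abelian subgroup $B_0$ whose index is bounded
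in terms of $b$.

Let $B=B_0^{[2e]}$. By Lemma \ref{lemma:tame} each Sylow subgroup $B_p$ of $B$
is generated by $d$ elements. Hence so are $B$ and all its subgroups. For each
prime $p$ dividing $|B|$, Lemma \ref{lemma:gamma} gives $\gamma_p\in B_p$ such
that $B_p^{[f]}$ fixes $X^{\gamma_p}$ pointwise. Define
$$\gamma=\prod_p\gamma_p,\qquad\qquad A=\la\gamma\ra\,B^{[f]}\subseteq B.$$
The group $A$ is abelian and generated by $d$ elements. It contains
$B_0^{[2ef]}$, and $B_0$ is generated by $b$ elements, so
$[B_0:A]\leq(2ef)^b$.

Each $\gamma_p$ is a power of $\gamma$, so $X^\gamma\subseteq X^{\gamma_p}$.
Therefore $B^{[f]}=\prod_pB_p^{[f]}$ fixes $X^\gamma$ pointwise, and
$X^A=X^\gamma$. Applying (T4) to the action of $\gamma$ on each $X_i$, we obtain
$$\chi(X_i^A)=\chi(X_i^\gamma)=\chi(X_i)>0.$$
This proves Theorem \ref{thm:main}. \qed

\end{document}
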